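\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{thm}{Theorem}
\renewcommand*{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\jb}{{\bar\jmath}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title[Optimal flows and bipartite edge rings]{Optimal flows, bounded complexes, and the regularity of bipartite edge rings}
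\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almousa, Dochtermann, and Smith proved that the regularity of the toric edge ring of a connected bipartite graph is the dimension of the bounded complex of any generic tropical hyperplane arrangement supported on the graph, and that this number is one less than the recession connectivity. We give a short proof from the definitions. A perturbed transportation problem degenerates the edge ring, in one step, to a direct sum of shifted polynomial rings indexed by spanning trees. The regularity is the largest shift, and a cycle of three elementary inequalities identifies this shift with the other two quantities. The only homological tool is the Koszul complex.
\end{abstract}
\maketitle

\section{Introduction}

Develin and Sturmfels \cite{DS04} showed that the cells of a \emph{tropical hyperplane arrangement} are governed by a regular subdivision of a product of simplices. Fink and Rinc\'on \cite{FR15} and Joswig and Loho \cite{JL16} treated defining matrices $A$ with infinite entries. The finite entries then form a bipartite graph $B_A$, whose \emph{root polytope} takes the place of the product of simplices.

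Building on \cite{BY06,DJS12}, Almousa, Dochtermann, and Smith \cite{ADS22} used these arrangements to determine the Castelnuovo--Mumford regularity of the \emph{toric edge ring} $\kk[B]$ of a connected bipartite graph. They express it through the complex $\cB(A)$ of bounded cells, and also through a graph invariant $\lambda(B)$, the \emph{recession connectivity}. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Earlier approaches}

The proof in \cite{ADS22} first uses tropical convexity to show that certain subcomplexes of $\cB(A)$ are contractible, so that $\cB(A)$ supports a minimal cellular resolution of a monomial ideal. The Alexander dual of that ideal is identified with an initial ideal of the toric ideal of $B$. Terai's duality theorem gives the regularity of the initial ideal, and the theorem of Conca and Varbaro \cite{CV20} transfers it to $\kk[B]$. The equality $\dim\cB(A)=\lambda(B)-1$ for all generic $A$ is then deduced from the algebra.

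A second proof can be assembled from the literature. The ring $\kk[B]$ is normal, hence Cohen--Macaulay by Hochster's theorem \cite{Hoc72}, so its regularity is the degree of its $h$-polynomial. (One may instead pass to an initial ideal as in \cite{Stu96}, and use that regular triangulations are shellable and shellable complexes are Cohen--Macaulay.) Valencia and Villarreal \cite{VV03} use the canonical module to compute the $a$-invariant, and hence this degree, in terms of disjoint directed cuts. K\'alm\'an and T\'othm\'er\'esz \cite{KT23} use Ehrhart theory and a facet description to show that the degree is $|V|-1-\nu$. Here $\nu$ is the least size of an edge set meeting all directed cuts, and it equals $|V|-\lambda(B)$. To reach $\cB(A)$ along this route one also uses unimodularity and the duality between bounded cells and interior simplices.

\subsection{Our contributions}

We prove the following statement, which combines Theorems A and D of \cite{ADS22}. The field $\kk$ is arbitrary.

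\begin{thm}[Corollary \ref{cor:upper}, Theorems \ref{thm:dim} and \ref{thm:reg}]\label{thm:main}
Let $B\subseteq K_{d,n}$ be a connected bipartite graph and $A$ a tropical matrix with $B_A=B$. Then $\dim\cB(A)\le\lambda(B)-1$. If $A$ is sufficiently generic, then
\[
\reg\kk[B]=\dim\cB(A)=\lambda(B)-1\qquad\text{and}\qquad\dim\kk[B]=d+n-1 .
\]
\end{thm}

Read the entries of $A$ as shipping costs, and a monomial of $\kk[B]$ as a list of supplies and demands. After one fixed perturbation of these lists, the cheapest shipment always uses a spanning tree $T$, and the perturbation splits $T$ into two parts $T^+$ and $T^-$. Weighting each monomial by its cost makes the Koszul differentials of $\kk[B]$ block triangular, and their diagonal blocks are the Koszul differentials of
\[
\bigoplus_T\kk[x_e:e\in T]\bigl(-|T^-|\bigr).
\]
This gives $\reg\kk[B]=s$, where $s=\max|T^-|$. Each inequality in
\[
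s\le\dim\cB(A)\le\lambda(B)-1\le s
\]
then has a one-paragraph proof.

None of the results listed under earlier approaches is used. In particular we need no topology, initial ideals, local cohomology or reciprocity theorem, and the Cohen--Macaulay property is a consequence of the proof. From commutative algebra the proof of Theorem \ref{thm:main} takes two textbook facts \cite{BH98}. The Koszul complex on a set of variables minimally resolves the quotient by those variables, and the Krull dimension of a standard graded algebra is the order of the pole of its Hilbert series at $1$.

The ideas have a history. Perturbing the right-hand side is a classical way to avoid degeneracy in linear programming \cite{Cha52}, and generic shifts are used to partition lattice points in \cite{BS07,KV08}. The closest precedent is Borisov's proof of Hochster's theorem \cite{Bor00}. Our Proposition \ref{prop:basis} is the flow version of his Propositions 2.1 and 2.3, and the idea of degenerating along the perturbed weight is his. He uses it to produce regular sequences over $\mathbb C$. The edges of $T^-$ are the \emph{internally semi-passive} edges that K\'alm\'an and T\'othm\'er\'esz use to compute $h^*$-vectors of root polytopes \cite{KT22}. What we add is to apply the weight directly to the Koszul complex, and to obtain the cycle of inequalities from the same perturbation.

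The optimality criterion for flows also gives a quick proof of the duality in \cite[Theorem C]{ADS22}. We include it, although Theorem \ref{thm:main} no longer depends on it. The cellular resolutions of \cite{ADS22} are neither used nor reproved.

\begin{thm}[Proposition \ref{prop:alex}]
For every tropical matrix $A$, the fine cotype ideal is Alexander dual to the largest monomial ideal inside $\inn_A(J)$, where $J$ is the toric ideal of $B_A$.
\end{thm}

\subsection{Running example}

\begin{example}\label{ex:run}
For
\[
A=\begin{bmatrix}0&1&\infty\\ \infty&0&1\\ 1&\infty&0\end{bmatrix}
\]
the graph $B$ is a hexagon with edge set $E=\{12,23,31,11,22,33\}$, and $\kk[B]$ has the single relation $x_{12}x_{23}x_{31}=x_{11}x_{22}x_{33}$. The complex $\cB(A)$ is a triangle whose vertices have types $E\setminus31$, $E\setminus23$ and $E\setminus12$. The direct sum above is
\[
\kk[x_e:e\ne31]\ \oplus\ x_{31}\,\kk[x_e:e\ne23]\ \oplus\ x_{23}x_{31}\,\kk[x_e:e\ne12].
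\]
Its largest shift is $2$, which is both the regularity of a cubic hypersurface ring and the dimension of a triangle.
\end{example}

\subsection{Organization and notation}

Section \ref{sec:background} contains the definitions and two known lemmas, with proofs. Section \ref{sec:dim} computes the dimension of the bounded complex, and Section \ref{sec:algebra} treats the edge ring. Section \ref{sec:further} has some closing comments.

We write $\NN=\{0,1,2,\dots\}$ and $\one_F$ for the indicator vector of a set $F$. A set $F$ of edges is always regarded as a spanning subgraph, and $c(F)$ is its number of components, isolated vertices included. Vectors in $\NN^F$ are extended by zero to the other edges.

\section{Root polytopes, tropical types, and flows}\label{sec:background}

A \emph{tropical matrix} is a $d\times n$ matrix $A=(a_{ij})$ over $\RR\cup\{\infty\}$ with a finite entry in every column. Its graph $B=B_A=(V,E)$ has left vertices $1,\dots,d$, right vertices $\bar1,\dots,\bar n$, and an edge $e=ij$ for each finite entry $a_e=a_{ij}$. We direct this edge from $i$ to $\jb$. In this section $A$ is arbitrary.

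\subsection{Boundaries and potentials}

For $e=ij$ put $\rho_e=\one_i-\one_\jb\in\RR^V$. The \emph{boundary} of $f\in\RR^E$ is $\partial f=\sum_ef_e\rho_e$. Writing $b(X)=\sum_{v\in X}b_v$ for $b\in\RR^V$ and $X\subseteq V$, we have
\begin{equation}\label{eq:cut}
(\partial f)(X)=\sum_{e\text{ leaves }X}f_e-\sum_{e\text{ enters }X}f_e .
\end{equation}
In particular $|f|:=\sum_ef_e=(\partial f)([d])$ depends only on $\partial f$. If $f$ is supported on a forest $F$ and $e\in F$, then
\begin{equation}\label{eq:forest}
f_e=(\partial f)(X_e),\qquad\text{where $X_e$ is the component of $F\setminus e$ containing the tail of $e$.}
\end{equation}
So a vector supported on a given forest is determined by its boundary, and is integral if its boundary is. The alternating sum of the $\rho_e$ around a cycle vanishes, so $\{\rho_e:e\in F\}$ is linearly independent exactly when $F$ is a forest.

\begin{definition}[Potentials and tight sets]
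A \emph{potential} is a vector $y\in\RR^V$ such that $y\cdot\rho_e=y_i-y_\jb\le a_e$ for all $e=ij\in E$. Put $\tau(y)=\{e:y\cdot\rho_e=a_e\}$. Edge sets of the form $\tau(y)$ are called \emph{tight}.
\end{definition}

The \emph{root polytope} $Q_B$ has vertices $\rho_e$ for $e\in E$. The matrix $A$ is \emph{sufficiently generic} if lifting each $\rho_e$ to height $a_e$ and projecting the lower faces triangulates $Q_B$. Since $Q_B$ lies in the hyperplane $b([d])=1$, affine functions on it are restrictions of linear ones, and affine independence is linear independence. The lower faces are therefore indexed by the tight sets, and
\[
\text{$A$ is sufficiently generic}\iff\text{every tight set is a forest.}
\]

\subsection{Types and the bounded complex}

\begin{definition}[Types and cells]
The \emph{type} of $p\in\RR^d/\RR\one$ is
\[
T(p)=\{ij\in E:\ p_i-a_{ij}=\max\nolimits_k(p_k-a_{kj})\}.
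\]
The \emph{cell} of a type $T$ is $C_T=\{p:T(p)\supseteq T\}$. The \emph{bounded complex} $\cB(A)$ consists of the bounded cells.
\end{definition}

Setting $y_i=p_i$ and $y_\jb=\max_k(p_k-a_{kj})$ gives a potential with $\tau(y)=T(p)$. The potentials obtained in this way are those with a tight edge at every right vertex. Hence the types are exactly the tight sets that meet every right vertex.

\begin{definition}[Recession connectivity {\cite{ADS22}}]
For $F\subseteq E$, the digraph $R(F;B)$ on $V$ has a \emph{forward} arc $i\to\jb$ for each $ij\in E$ and a \emph{backward} arc $\jb\to i$ for each $ij\in F$. For connected $B$ put
\[
\lambda(B)=\max\{c(F):R(F;B)\text{ is strongly connected}\}.
\]
\end{definition}

The next lemma comes from \cite{DS04,JL16}.

\begin{lemma}\label{lem:cells}
The cell of a type $T$ has dimension $c(T)-1$. It is bounded if and only if $R(T;B)$ is strongly connected.
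\end{lemma}

\begin{proof}
Let $P$ be the polyhedron of potentials $y$ with $\tau(y)\supseteq T$, modulo constant vectors. As $T$ meets every right vertex, forgetting the right coordinates is an affine isomorphism $P\to C_T$. Some point of $P$ satisfies all inequalities outside $T$ strictly, so the affine hull of $P$ is cut out by the equations indexed by $T$ and has dimension $c(T)-1$. The recession directions of $P$ are the $z\in\RR^V$ that weakly increase along every arc of $R(T;B)$. If this digraph is strongly connected, every such $z$ is constant. If not, the indicator vector of the set reachable from a suitable vertex is a nonconstant one.
\end{proof}

\begin{cor}\label{cor:upper}
If $B$ is connected, then $\dim\cB(A)\le\lambda(B)-1$.\qed
\end{cor}

\subsection{Optimal flows}

\begin{definition}[Flows]
A \emph{flow} is a vector $f\in\RR_{\ge0}^E$, and its \emph{cost} is $a\cdot f=\sum_ea_ef_e$. It is \emph{optimal} if no flow with the same boundary costs less.
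\end{definition}

The flows with a given boundary form a compact set, since $|f|$ is fixed. So every flow has the same boundary as an optimal one. The \emph{signed vector} $\gamma\in\ZZ^E$ of a simple directed path or cycle in $R(F;B)$ counts $+1$ for each forward arc and $-1$ for each backward arc. It satisfies $\gamma\ge-\one_F$ and $\partial\gamma=\one_{\mathrm{start}}-\one_{\mathrm{end}}$. The following is the classical optimality criterion for the transportation problem; see \cite{Sch03}.

\begin{lemma}\label{lem:opt}
A flow is optimal if and only if its support lies in a tight set. If $A$ is sufficiently generic, an optimal flow is determined by its boundary.
\end{lemma}

\begin{proof}
For a potential $y$ and a flow $f$ we have $a\cdot f\ge y\cdot\partial f$, with equality exactly when $\supp f\subseteq\tau(y)$. So a flow supported in $\tau(y)$ is optimal, and every optimal flow with the same boundary is also supported in $\tau(y)$. If $\tau(y)$ is a forest, the two flows agree by \eqref{eq:forest}.

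Conversely, let $f$ be optimal. In $R(\supp f;B)$ give the forward arc of $e$ length $a_e$ and the backward arc length $-a_e$. If a directed cycle with signed vector $\gamma$ had negative length, then $f+\varepsilon\gamma$ would be a cheaper flow with the same boundary for small $\varepsilon>0$. Hence there is a least length $y_v$ of a directed walk, possibly empty, starting at $v$. We have $y_i\le a_e+y_\jb$ for all $e=ij\in E$, and $y_\jb\le-a_e+y_i$ if $e\in\supp f$. Thus $y$ is a potential and $\supp f\subseteq\tau(y)$.
\end{proof}

\section{The dimension of the bounded complex}\label{sec:dim}

From here through Section \ref{sec:betti}, the graph $B$ is connected and $A$ is sufficiently generic. Let $\cT$ be the set of tight spanning trees.

\subsection{The perturbation}

Define a flow $\delta$ by giving the edges the values $\frac12,\frac14,\frac18,\dots$ in any order, and put $w=\partial\delta$. A nonempty signed sum of distinct such numbers is nonzero and has absolute value less than $1$. Since $B$ is connected, \eqref{eq:cut} gives
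\begin{equation}\label{eq:w}
0<|w(X)|<1\qquad\text{for all }\emptyset\ne X\subsetneq V .
\end{equation}

For $T\in\cT$ the vectors $\rho_e$ with $e\in T$ form a basis of $\{b:b(V)=0\}$. So there is a unique $g^T\in\RR^E$ supported on $T$ with $\partial g^T=w$. By \eqref{eq:forest} and \eqref{eq:w} we have $0<|g^T_e|<1$ for every $e\in T$.

\begin{definition}[Positive and negative edges]
For $T\in\cT$ put $T^+=\{e\in T:g^T_e>0\}$ and $T^-=\{e\in T:g^T_e<0\}$.
\end{definition}

\begin{lemma}\label{lem:round}
Let $f$ be an optimal flow with support $T$, and let $b\in\ZZ^V$.
\begin{enumerate}
\item[(a)] If $\partial f=b+w$, then $T\in\cT$ and $b=\partial(\one_{T^-}+u)$ for some $u\in\NN^T$.
\item[(b)] If $\partial f=b-w$, then $T\in\cT$ and $b=\partial(\one_{T^+}+u)$ for some $u\in\NN^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vertex set $X$ of a component of $T$ satisfies $(\partial f)(X)=0$. Then $w(X)$ is an integer, so $X=V$ by \eqref{eq:w}. Thus $T$ is connected and spanning. By Lemma \ref{lem:opt} it lies in a tight forest, so it equals that forest and $T\in\cT$.

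The vector $f-g^T$ is supported on $T$ and has boundary $b$, so it is integral. Its entry at $e\in T$ exceeds $-g^T_e$, so it is at least $1$ on $T^-$ and at least $0$ on $T^+$. Take $u=f-g^T-\one_{T^-}$.

(b) Argue in the same way with $-w$ and $-g^T$ in place of $w$ and $g^T$.
\end{proof}

Part (a), applied to the optimal flow with boundary $w=\partial\delta$, shows that $\cT$ is nonempty. We put
\[
s=\max_{T\in\cT}|T^-| .
\]

\begin{example}
In Example \ref{ex:run}, with the edges in the order listed, take $64\,\delta=(32,16,8,4,2,1)$. For the trees $E\setminus31$, $E\setminus23$ and $E\setminus12$, the vectors $64\,g^T$ are
\[
(24,8,0,12,10,9),\qquad(16,0,-8,20,18,17),\qquad(0,-16,-24,36,34,33).
\]
The sets $T^-$ are $\emptyset$, $\{31\}$ and $\{23,31\}$. For the last tree, $T^+=\{11,22,33\}$ is the type of the bounded triangle.
\end{example}

\subsection{A cycle of inequalities}

\begin{theorem}\label{thm:dim}
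We have $s=\dim\cB(A)=\lambda(B)-1$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:upper} it suffices to show that $s\le\dim\cB(A)$ and $\lambda(B)-1\le s$.

For the first inequality let $T=\tau(y)\in\cT$. Suppose that no arc of $R(T^+;B)$ enters some nonempty $X\subsetneq V$. Then no edge of $B$ enters $X$ and no edge of $T^+$ leaves it. Applying \eqref{eq:cut} to $\delta$ gives $w(X)\ge0$, and applying it to $g^T$ gives $w(X)\le0$. This contradicts \eqref{eq:w}. So $R(T^+;B)$ is strongly connected, and in particular $T^+$ meets every right vertex. Since $T$ is a tree, there is a $z\in\RR^V$ with $z\cdot\rho_e=0$ on $T^+$ and $z\cdot\rho_e=-1$ on $T^-$. For small $\varepsilon>0$ the vector $y+\varepsilon z$ is a potential with tight set $T^+$. Hence $T^+$ is a type, and by Lemma \ref{lem:cells} its cell is bounded of dimension $c(T^+)-1=|T^-|$.

For the second inequality choose $F$ with $R(F;B)$ strongly connected and $c(F)=\lambda(B)$. Replacing each component of $F$ by a spanning tree of it preserves both properties, so we may assume $|F|=d+n-\lambda(B)$. For each $e\in E$ let $\gamma^e$ be the signed vector of a simple directed path in $R(F;B)$ from the head of $e$ to its tail. Then $\gamma^e\ge-\one_F$ and $\partial\gamma^e=-\rho_e$. Since $|\delta|<1$, the vector
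\[
\one_F+\sum_{e\in E}\delta_e\gamma^e
\]
is a flow, and its boundary is $\partial\one_F-w$. Apply Lemma \ref{lem:round}(b) to the optimal flow with this boundary. We get $T\in\cT$ and $u\in\NN^T$ with $\partial\one_F=\partial(\one_{T^+}+u)$. Therefore $|F|=|T^+|+|u|\ge|T^+|$, and
\[
|T^-|=d+n-1-|T^+|\ \ge\ d+n-1-|F|=\lambda(B)-1 .\qedhere
\]
\end{proof}

\section{Homological properties of the edge ring}\label{sec:algebra}

The \emph{edge ring} $\kk[B]$ is generated by the monomials $t_it_\jb$ with $ij\in E$. After replacing each $t_\jb$ by its inverse, it has the basis $\{t^b:b\in N\}$, where $N=\partial(\NN^E)$. It is a graded quotient of the standard graded ring $S=\kk[x_e:e\in E]$, with $x_et^b=t^{b+\rho_e}$ and $\deg t^{\partial u}=|u|$. For a finitely generated graded $S$-module $L$ we write
\[
\beta_{i,q}(L)=\dim_\kk\operatorname{Tor}^S_i(\kk,L)_q,\qquad
\reg L=\max\{j:\beta_{i,i+j}(L)\ne0\text{ for some }i\}.
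\]

\subsection{A degeneration to polynomial rings}

If $b=\partial u\in N$, then $b+w$ is the boundary of the flow $u+\delta$. Let $f^b$ be the optimal flow with this boundary, and let $\varphi(b)=a\cdot f^b$ be its cost.

\begin{prop}\label{prop:basis}
Every $b\in N$ equals $\partial(\one_{T^-}+u)$ for exactly one pair $T\in\cT$, $u\in\NN^T$. For this $T$ and every $e\in E$,
\[
\varphi(b+\rho_e)\le\varphi(b)+a_e,\qquad\text{with equality if and only if }e\in T .
\]
\end{prop}

\begin{proof}
A pair exists by Lemma \ref{lem:round}(a), applied to $f^b$. For any such pair, $g^T+\one_{T^-}+u$ is a flow with support exactly $T$ and boundary $b+w$. By Lemma \ref{lem:opt} it equals $f^b$. So $b$ determines $T$, and then $u$.

The flow $f^b+\one_e$ has boundary $b+\rho_e+w$ and cost $\varphi(b)+a_e$, which gives the inequality. Equality holds exactly when this flow is optimal, that is, when $T\cup\{e\}$ lies in a tight set. Since $T$ is a tight spanning tree and tight sets are forests, this happens exactly when $e\in T$.
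\end{proof}

Consider the graded $S$-module
\[
M=\bigoplus_{T\in\cT}\bigl(S/\langle x_e:e\notin T\rangle\bigr)\bigl(-|T^-|\bigr).
\]
Identify the monomial $x^u$ of the summand $T$ with $t^b$, where $b=\partial(\one_{T^-}+u)$. By Proposition \ref{prop:basis} this identifies $M$ with $\kk[B]$ as a graded vector space, and the action of $S$ on $M$ becomes
\begin{equation}\label{eq:action}
x_e\ast t^b=\begin{cases}t^{b+\rho_e}&\text{if }\varphi(b+\rho_e)=\varphi(b)+a_e,\\ 0&\text{if }\varphi(b+\rho_e)<\varphi(b)+a_e.\end{cases}
\end{equation}

\subsection{Betti numbers and regularity}\label{sec:betti}

Let $h_j$ be the number of $T\in\cT$ with $|T^-|=j$, and let $\ell=|E|-(d+n-1)$. Each summand of $M$ is minimally resolved by a shifted Koszul complex on $\ell$ variables, so
\begin{equation}\label{eq:bettiM}
\beta_{i,i+j}(M)=\binom{\ell}{i}h_j .
\end{equation}

\begin{theorem}\label{thm:reg}
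We have $\beta_{i,i+j}(\kk[B])\le\binom{\ell}{i}h_j$ for all $i,j$, with equality for $(i,j)=(\ell,s)$. Moreover $\reg\kk[B]=s$ and $\dim\kk[B]=d+n-1$.
\end{theorem}

\begin{proof}
Compute $\operatorname{Tor}$ with the Koszul resolution of $\kk$, and fix an internal degree $q$. The resulting complexes for $\kk[B]$ and for $M$ have the same terms. The $i$th term has a finite basis of pairs $(I,b)$ with $I\subseteq E$, $|I|=i$, $b\in N$ and $\deg t^b=q-i$. The differential for $\kk[B]$ is
\[
(I,b)\longmapsto\sum_{e\in I}\pm\,(I\setminus e,\ b+\rho_e).
\]
Give $(I,b)$ the weight $\varphi(b)+\sum_{e\in I}a_e$. By Proposition \ref{prop:basis} no term on the right is heavier than $(I,b)$. By \eqref{eq:action} the differential for $M$ keeps exactly the terms of the same weight as $(I,b)$.

So when the bases are sorted by weight, each differential for $\kk[B]$ is block triangular, and the differential for $M$ is its block diagonal part. The first matrix has rank at least that of the second, because nonsingular square submatrices of the diagonal blocks together select a nonsingular submatrix of the whole. Hence $\beta_{i,q}(\kk[B])\le\beta_{i,q}(M)$. With \eqref{eq:bettiM} this gives the stated bound, and $\reg\kk[B]\le s$.

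Now take $q=\ell+s$. The number $\binom{\ell}{i}h_{\ell+s-i}$ vanishes unless $i=\ell$, so both complexes have homology only in position $\ell$. They have the same terms, and therefore the same Euler characteristic. Thus $\beta_{\ell,\ell+s}(\kk[B])=\beta_{\ell,\ell+s}(M)=h_s>0$, and $\reg\kk[B]=s$.

Finally, $\kk[B]$ has the Hilbert series of $M$, namely $\sum_jh_jz^j/(1-z)^{d+n-1}$. The numerator is positive at $z=1$, so $\dim\kk[B]=d+n-1$.
\end{proof}

Corollary \ref{cor:upper} and Theorems \ref{thm:dim} and \ref{thm:reg} together prove Theorem \ref{thm:main}. The Betti numbers also show that $\pdim\kk[B]=\ell=|E|-\dim\kk[B]$, so $\kk[B]$ is Cohen--Macaulay by the Auslander--Buchsbaum formula.

\subsection{Alexander duality}

Here $A$ is again an arbitrary tropical matrix. Let $J$ be the kernel of $S\to\kk[B]$. The initial form $\inn_A(G)$ of a polynomial $G$ is the sum of its terms whose exponent vectors have the largest cost, and the ideal $\inn_A(J)$ is the linear span of the initial forms of elements of $J$. The \emph{fine cotype ideal} is generated by the monomials $\prod_{e\in E\setminus T}x_e$, one for each type $T$. The proof below is the usual integer programming interpretation of initial ideals \cite{Stu96}, combined with Lemma \ref{lem:opt}.

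\begin{prop}\label{prop:alex}
The largest monomial ideal in $\inn_A(J)$ is $\bigcap_T\langle x_e:e\notin T\rangle$, where $T$ runs over all types. In other words, it is the Alexander dual of the fine cotype ideal.
\end{prop}

\begin{proof}
Every tight set $\tau(y)$ lies in a type, since we may lower each $y_\jb$ until an edge at $\jb$ is tight. By Lemma \ref{lem:opt}, a monomial $x^u$ therefore lies in the intersection exactly when $u$ is not optimal.

If $u$ is not optimal, the proof of Lemma \ref{lem:opt} shows that $R(\supp u;B)$ has a directed cycle of negative length. Let $\gamma$ be its signed vector. Then $u+\gamma\in\NN^E$ and $x^u=\inn_A(x^u-x^{u+\gamma})\in\inn_A(J)$.

If $u$ is optimal, let $\sigma\colon S\to\kk$ sum the coefficients of the monomials $x^v$ with $\partial v=\partial u$ and $a\cdot v=a\cdot u$. Let $G\in J$. If the terms of $\inn_A(G)$ have cost different from $a\cdot u$, then $\sigma(\inn_A(G))=0$. Otherwise optimality of $u$ forces every term $x^v$ of $G$ with $\partial v=\partial u$ to appear in $\inn_A(G)$, and the coefficients of these terms sum to zero because $G\in J$. So $\sigma$ vanishes on $\inn_A(J)$. As $\sigma(x^u)=1$, we have $x^u\notin\inn_A(J)$.
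\end{proof}

\section{Further comments and questions}\label{sec:further}

\subsection{Genericity}

We used genericity only through the fact that tight sets are forests. The equality in Theorem \ref{thm:main} can fail without it. For the $2\times2$ zero matrix the bounded complex is a point, while $\kk[K_{2,2}]$ is a quadric hypersurface ring and has regularity $1$.

\subsection{Other Betti numbers}

The bound in Theorem \ref{thm:reg} is attained in the corner that determines the regularity, but usually not everywhere. For instance, $M$ has $|\cT|$ generators and $\kk[B]$ has one. The difference comes from the blocks off the diagonal, which record how the optimal tree changes when a unit of flow is added on an edge outside it.

\begin{question}
For which bipartite graphs can all the Betti numbers of $\kk[B]$ be read off combinatorially from these changes of tree?
\end{question}

\end{document}
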